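\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Lepton dipole moments in fermionic seesaws\\ to all orders in the mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the one-loop dipole moments of the charged leptons in seesaw models containing any number of fermion singlets and triplets, without expanding in the mixing. We prove that the contribution to the anomalous magnetic moment is never positive if the triplets are heavier than $10M_W$, whatever the mixing. The same holds for all masses if the squared triplet mixing is below $1/18$. The singlets are unrestricted in both cases, and the statement fails if both conditions are dropped. We also bound the size of the contribution. Finally, we show that the type-III seesaw generates an electric dipole moment already at one loop, at fourth order in the mixing.
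\end{abstract}

\section{Introduction}

The anomaly $a_l=(g_l-2)/2$ of a charged lepton is a pure loop effect, and so it is sensitive to any particle that couples to the lepton. For the muon, the world average~\cite{exp} and the standard model (SM) prediction~\cite{WP} are now
\be
a_\mu^{\rm exp}=116\,592\,071.5\,(14.5)\cdot10^{-11},\qquad
a_\mu^{\rm SM}=116\,592\,033\,(62)\cdot10^{-11},
\ee
and they agree within errors. It is natural to ask which values of $a_l$ can be produced by the fermions that give mass to neutrinos in the type-I~\cite{typeI} and type-III~\cite{typeIII} seesaws.

Biggio~\cite{Biggio} answered this question for each of the two models separately, at second order in the heavy--light mixing, and found a small negative contribution (see also Ref.~\cite{Chao}). Later calculations at the same order reached the same conclusion, both in the full theory~\cite{Freitas,Bordone,Escribano} and in the effective one~\cite{CoyI,CoyIII}. For singlets alone the result to all orders is also known~\cite{YuZhou}. It is simple because the $W$ coupling is purely left-handed and the mixing matrix is unitary.

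With triplets neither property holds. The lepton acquires right-handed couplings to heavy states, and these enter through interference terms of indefinite sign, multiplied by the ratio of the heavy mass to the lepton mass. Terms of this kind give large positive contributions in other models~\cite{Kannike,DR}, including the hybrid type-II+III seesaw~\cite{Cai}. The mixed type-I+III model has the further difficulty that singlets and triplets can be degenerate and can cancel each other in the neutrino mass. Kamenik and Nemev\v sek~\cite{KN} gave its exact couplings and its radiative amplitudes as sums over mass eigenstates, but that form does not show the sign. We know of no result on the sign or size of $a_l$ in models with triplets that goes beyond the leading order.

In this paper we perform the sum over eigenstates exactly. The dipole moments become a single integral of $3\times3$ matrices, from which we derive bounds that hold for any number of new fields and any flavour structure. The same formula contains an electric dipole moment (EDM), which for these models is usually taken to start at two loops~\cite{CoyI,AbadaToma,Ardu}. Section~\ref{sec:amm} treats the magnetic moment, Sect.~\ref{sec:edm} the electric one, and Sect.~\ref{sec:concl} concludes. The derivations are given in Appendices~A--C.

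\section{The anomalous magnetic moment in the type-I+III seesaw model}
\label{sec:amm}

\subsection{The Lagrangian}

We add to the SM any number of triplets $\Sigma$ and singlets $N$, all with zero hypercharge. The charged components of the triplets form Dirac fields $\Psi$. In the bases $(l,\Psi)$ and $(\nu,\Sigma^0,N)$, with the left-handed fields on the right, the charged and neutral mass matrices are
\be
\cM_c=\begin{pmatrix} m&0\\ \sqrt2D&M\end{pmatrix},\qquad
\cM_0=\begin{pmatrix}0&D^T&D'^T\\ D&M&0\\ D'&0&M'\end{pmatrix}.
\ee
Here $D=vY_\Sigma/\sqrt2$ and $D'=vY_N/\sqrt2$ are arbitrary complex matrices, while $M>0$ and $M'\ge0$ are diagonal. Primes always refer to singlets. We define
\be
\theta=M^{-1}D,\qquad \epsilon=\theta^\dagger\theta,\qquad \eb=\text{largest eigenvalue of }\epsilon .
\ee
The matrix $\epsilon$ is the expansion parameter of Ref.~\cite{Biggio}.

We make two approximations throughout, both shared with Ref.~\cite{Biggio}. We work at one loop, and we keep the leading power of the light charged-lepton masses, that is, we let $m\to0$ with all other parameters fixed. We do not expand in $D$ or $D'$.

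In this limit the left-handed component of a light lepton $l$ is a vector
\be
\ell=(u,\,-\sqrt2\,\theta u),\qquad u^\dagger(1+2\epsilon)u=1 ,
\label{ell}
\ee
where the three-vector $u$ is fixed by $m$. We set
\be
\epsilon_l=u^\dagger\epsilon u .
\ee
For small mixing $u$ is the unit vector of flavour $l$, and $\epsilon_l\simeq\epsilon_{ll}$. For any mixing $\epsilon_l$ is an observable, since the left-handed $Zll$ coupling is exactly $-\frac12+s_W^2-\epsilon_l$. We take $s_W^2=1-c_W^2=1-M_W^2/M_Z^2=0.223$ and $M_H=125.2$~GeV.

\subsection{Calculation of the anomalous magnetic moment}

The $W$, $Z$ and Higgs loops define a complex number $\Delta_l$, from which we subtract the SM value at the same $v$, $M_W$ and $M_Z$. The dipole moments are
\be
\Delta a_l=K_l\re\Delta_l,\qquad |d_l|=\frac{e}{2m_l}K_l\,|\im\Delta_l|,\qquad
K_l=\frac{m_l^2}{8\pi^2v^2}=\frac{G_Fm_l^2}{4\sqrt2\pi^2}.
\ee
The triplets enter through two positive semidefinite $3\times3$ matrices that depend on a Euclidean momentum $Q$, and through one number:
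\be
E=D^\dagger\frac1{M^2+Q^2}D,\qquad
\delta=\epsilon-E=\theta^\dagger\frac{Q^2}{M^2+Q^2}\theta,\qquad
\alpha=u^\dagger\delta u .
\ee
A subscript $B=W,Z,H$ means that a quantity is evaluated at $Q^2=tM_B^2$. Integrals over $t$ run from $0$ to $\infty$. We also need five weights,
\be
w_1=\frac{3t^2}{(1+t)^4},\quad
w_2=\frac{12t}{(1+t)^3},\quad
w_3=\frac{3t}{(1+t)^4},\quad
w_4=\frac{12}{(1+t)^3},\quad
w_5=\frac{3t+2}{(1+t)^4},
\label{weights}
\ee
whose integrals are $1,\ 6,\ \frac12,\ 6$ and $\frac76$.

The result, derived in Appendices A and B, is
\begin{align}
\Delta_l={}&-\Big(\frac23+\frac83s_W^2\Big)\epsilon_l
+\int dt\;u^\dagger\Big[-w_1\frac{E_W}{1+E_W}+w_3\frac{E_Z}{1+2E_Z}+w_5\frac{E_H}{1+2E_H}\Big]u\nonumber\\
&+\int dt\;u^\dagger\Big[w_4\,\delta_Z(1+2E_Z)^{-1}-w_2\,\delta_W(1+E_W)^{-1}\Big]u\nonumber\\
&+\int dt\,\big[-w_1\sigma_W+w_2\zeta_W\big].
\label{master}
\end{align}
The functions $\sigma$ and $\zeta$ contain all the effects of the singlets and of lepton number violation. They are given explicitly in Eq.~(\ref{sigmazeta}). What matters for the bounds is that they always satisfy
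\be
\sigma\ge0,\qquad |\zeta|^2\le\eb\,\alpha\,\sigma .
\label{key}
\ee
Both vanish if there are no singlets and lepton number is conserved, so that the triplets pair up into Dirac triplets. This is the symmetric limit of the inverse and linear type-III seesaws.

As a check we expand Eq.~(\ref{master}) to second order in $D$ and $D'$. With $\theta'=M'^{-1}D'$ we find
\begin{align}
\Delta_l&\simeq\sum_i|\theta_{il}|^2L(M_i)+\sum_j|\theta'_{jl}|^2\Big[F\Big(\frac{M_j'^2}{M_W^2}\Big)-\frac53\Big],\\
L(M)&=\frac53-\frac{16}3+\frac83c_W^2+A\Big(\frac{M^2}{M_W^2}\Big)+B\Big(\frac{M^2}{M_Z^2}\Big)+C\Big(\frac{M^2}{M_H^2}\Big).
\end{align}
In terms of the functions of Appendix~A, $A=F-2G$ and $B=G_Z-F_Z/2$. Our $A$, $B$ and $C$ coincide with those obtained in Feynman gauge in Ref.~\cite{Biggio}.

There are two differences from that paper. First, the constant $5/3$ replaces its $7/6$. A loop with a massless neutrino is the SM loop times the squared $W$ coupling, which gives $\frac53(1+\epsilon_{ll})$. The same value follows from the amplitudes of Ref.~\cite{Biggio} if the Goldstone coupling to light neutrinos is taken to be $m_l$ times the $W$ coupling, as gauge invariance requires. Hence $L(\infty)=-\frac83s_W^2\simeq-0.60$, rather than $-1.11$. Second, our singlet function $F$ agrees with Ref.~\cite{YuZhou} and not with the corresponding function of Ref.~\cite{Biggio}.

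\subsection{Sign and size of the contribution}

Our main result consists of three bounds, proved in Appendix~C. They hold for any number of triplets and singlets. In the first two, the singlet masses and couplings are arbitrary and no condition is imposed on the light neutrino masses.

\medskip
\noindent{\bf (I) Any masses.} {\it If $\eb\le1/18$, then}
\be
\Delta a_l\le-K_l\Big(\frac83s_W^2-10\,\eb\Big)\epsilon_l\le0 .
\label{boundI}
\ee
{\bf (II) Any mixing.} {\it If all the triplet masses satisfy $M_i\ge10M_W$, then}
\be
\Delta a_l\le-0.16\,K_l\,\epsilon_l\le0 .
\label{boundII}
\ee
{\bf (III) Size.} {\it Let $\eb\le10^{-2}$ and $M'>0$, and define}
\be
m_\nu=-D^TM^{-1}D-D'^TM'^{-1}D',\qquad S_l=|\theta'u|^2+\frac{|m_\nu u|^2}{2M_W^2}.
\ee
{\it Then}
\be
\Delta a_l\ge-K_l\,(c\,\epsilon_l+1.1\,S_l),
\label{boundIII}
\ee
{\it with $c=6.2$ for any masses and $c=1.3$ if all $M_i\ge10M_W$.}
\medskip

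The right-hand sides of Eqs.~(\ref{boundI}) and (\ref{boundII}) are proportional to the mixing $\epsilon_l$ of the lepton under study. Higher-order terms therefore cannot reverse the sign even when the other flavours mix much more strongly.

The constant $\frac83s_W^2$ in Eq.~(\ref{boundI}) is optimal. For Dirac triplets with $M\to\infty$ at fixed $\theta$ we have $E\to\epsilon$, and Eq.~(\ref{master}) becomes
\be
\Delta_l=u^\dagger\epsilon\Big[-\frac23-\frac83s_W^2-\frac1{1+\epsilon}+\frac{5/3}{1+2\epsilon}\Big]u
=-\Big[\frac83s_W^2+\mathcal O(\eb)\Big]\epsilon_l .
\ee
We have not optimized the other constants.

Some hypothesis is needed for the sign. In Appendix~C we give a model with two Dirac triplets, one of them light and strongly mixed, in which $\re\Delta_l$ is positive and arbitrarily large. By (I) and (II), any such example must have both a triplet lighter than $10M_W=804$~GeV and $\eb>1/18$.

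\subsection{The electron, muon and tau anomalous magnetic moments}

Global fits limit the squared mixings of triplets~\cite{fitIII} and of heavy singlets~\cite{fitI} to about $10^{-3}$ or less, far inside the range of (I). Standard collider searches place the triplets in the range of (II) as well~\cite{CMS}. The neutrino mass term in $S_l$ is of order $10^{-24}$ and can be ignored.

The prefactors are $K_e=5.5\cdot10^{-14}$, $K_\mu=2.33\cdot10^{-9}$ and $K_\tau=6.6\cdot10^{-7}$. Taking $\epsilon_l,S_l\le10^{-3}$ as reference values, with $\eb\le10^{-2}$ and $M_i\ge10M_W$, we obtain
\begin{align}
-1.4\cdot10^{-16}&<\Delta a_e\le0,\\
-5.7\cdot10^{-12}&<\Delta a_\mu\le0,\\
-1.6\cdot10^{-9}&<\Delta a_\tau\le0 .
\end{align}
The interval for the muon is 25 times narrower than the experimental error.

As in Ref.~\cite{Biggio}, $\Delta a_l$ is defined at fixed $v$. If the SM prediction is instead computed from $M_W$, $M_Z$ and the muon lifetime, there is a further, indirect shift (see Ref.~\cite{Aebischer} for the same issue in the effective theory). The SM one-loop term is $K_l(1-\frac43s_W^2+\frac83s_W^4)=0.835K_l$. For heavy new states and small mixing, muon decay measures $G_F[1+\frac12(\epsilon_e+\epsilon_\mu-S_e-S_\mu)]$. One must therefore add
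\be
-0.42\,K_l\,(\epsilon_e+\epsilon_\mu-S_e-S_\mu)
\ee
to $\Delta a_l$. This term can have either sign, and it is not covered by (I) and (II). For the muon and our reference values its modulus is below $2\cdot10^{-12}$.

\section{The electric dipole moment in the type-III seesaw model}
\label{sec:edm}

The matrices $\delta$ and $E$ need not commute, so the second line of Eq.~(\ref{master}) can be complex. For Dirac triplets and no singlets this line gives the complete imaginary part, to all orders in the mixing.

To expand it, note that $u^\dagger\delta u$ and $u^\dagger E^2u$ are real. For $j=1,2$ this gives
\be
\im\,u^\dagger\delta(1+jE)^{-1}u=-j\im\,u^\dagger\epsilon Eu+\mathcal O(\theta^6).
\ee
The integrals over $t$ then follow from Eq.~(\ref{spectral}):
\be
\im\Delta_l=-\im\big[\epsilon\,\theta^\dagger\mathcal G(M)\,\theta\big]_{ll}+\mathcal O(\theta^6),\qquad
\mathcal G(M)=2\Big[G\Big(\frac{M^2}{M_W^2}\Big)-G_Z\Big(\frac{M^2}{M_Z^2}\Big)+1\Big].
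\ee
For heavy triplets,
\be
\mathcal G(M)\simeq\frac{12M_W^2}{M^2}\Big(\ln\frac{M^2}{M_W^2}-\frac32-\frac1{c_W^2}\Big).
\ee
Consider two Dirac triplets with mixing vectors $\theta_1$ and $\theta_2$, normalized so that $\epsilon=\theta_1^\dagger\theta_1+\theta_2^\dagger\theta_2$. At fourth order in the mixing,
\be
|d_l|=\frac{e\,m_l}{16\pi^2v^2}\,\Big|\big[\mathcal G(M_1)-\mathcal G(M_2)\big]\sum_{\beta\ne l}
\im\big(\theta_{1l}^*\theta_{2l}\theta_{1\beta}\theta_{2\beta}^*\big)\Big| .
\label{edm}
\ee
The phase is invariant under rephasings of the fields. It requires neither Majorana masses nor a third flavour.

Ref.~\cite{Ardu} shows that one-loop EDMs vanish when the heavy mass eigenstates do not interact with the right-handed leptons. In the type-III seesaw $l_R$ has no direct coupling to the triplets, but mixing induces one proportional to $m_l$, and the factor $m_k/m_l$ in the loop compensates for it. Equation~(\ref{edm}) thus lies outside the hypothesis of that result. At fixed Yukawa couplings it falls as $M^{-6}$, up to a logarithm, which explains why it does not appear in matchings at dimension six~\cite{CoyIII}.

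As an example we take $M_1=1$~TeV and $M_2=5$~TeV, for which $\mathcal G(M_1)-\mathcal G(M_2)\simeq0.17$. In the basis $(e,\mu,\tau)$ we choose $\theta_1=\vartheta(1,0,1)$ and $\theta_2=\vartheta(1,0,i)$, with $\epsilon_e=\epsilon_\tau=2\vartheta^2=5\cdot10^{-4}$. There are no $\mu$--$e$ transitions, and
\be
|d_e|\simeq1\cdot10^{-32}\ e\,{\rm cm}.
\ee
This is well below the limit of $4.1\cdot10^{-30}\,e$\,cm~\cite{JILA}. Two-loop terms, which we have not computed, may be comparable at these masses and can dominate for heavier triplets.

\section{Conclusions}
\label{sec:concl}

We have reduced the one-loop lepton dipole moments of the general fermionic seesaw to the single integral~(\ref{master}), which is exact in the mixing. The negative sign found at leading order in the separate type-I and type-III models survives to all orders, and in any combination of the two models, provided the triplets are either heavier than $10M_W$ or have squared mixing below $1/18$. When both conditions fail the sign can be reversed. For mixings of the size allowed by data, the contribution to $a_\mu$ is at most a few times $10^{-12}$.

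The one qualitatively new effect beyond the leading order in the allowed region is a one-loop EDM, which is generated by two non-degenerate Dirac triplets that share two lepton flavours.

\section*{Appendix A: couplings and amplitudes}

\paragraph{Loop formulae.}
We start from the general results in Eqs.~(29)--(37) of Ref.~\cite{DR}. Let $g^k_{L,R}$ be the couplings of $\bar f_k\gamma^\mu P_{L,R}\,l$, in units of $g/\sqrt2$ for the $W$ and $g/c_W$ for the $Z$. Write the Higgs interaction as $-(H/v)\,\bar f_{Rj}\,y_{jk}f_{Lk}+{\rm h.c.}$ In units of $K_l$, the three loops are
\begin{align}
\mathcal A_W&=\sum_k\Big[(|g^k_L|^2+|g^k_R|^2)F-\frac{m_k}{m_l}g_R^{k*}g_L^k\,G\Big],\nonumber\\
\mathcal A_Z&=\sum_k\Big[-(|g^k_L|^2+|g^k_R|^2)F_Z+\frac{m_k}{m_l}g_R^{k*}g_L^k\,G_Z\Big],\label{loops}\\
\mathcal A_H&=\frac1{2M_H^2}\sum_k\Big[(|y_{kl}|^2+|y_{lk}|^2)F_H+\frac{m_k}{m_l}y_{lk}y_{kl}\,G_H\Big].\nonumber
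\end{align}
The real part gives $a_l$. The imaginary part gives the EDM, because the complex products are the coefficients of the single operator $\bar l_R\sigma^{\mu\nu}l_LF_{\mu\nu}$. Each function is evaluated at $x=m_k^2/M_B^2$, and in our normalization
\begin{align}
F&=\frac{10-43x+78x^2-49x^3+4x^4+18x^3\ln x}{6(1-x)^4},&
G&=\frac{4-15x+12x^2-x^3-6x^2\ln x}{(1-x)^3},\nonumber\\
F_Z&=\frac{8-38x+39x^2-14x^3+5x^4-18x^2\ln x}{3(1-x)^4},&
G_Z&=\frac{2(4-3x-x^3+6x\ln x)}{(1-x)^3},\nonumber\\
F_H&=\frac{2+3x-6x^2+x^3+6x\ln x}{6(1-x)^4},&
G_H&=\frac{-3+4x-x^2-2\ln x}{(1-x)^3}.
\end{align}
We also define $C=x(F_H+G_H)$.

The functions $F,G,F_Z,G_Z$ and $C$ are analytic off the negative real axis and have finite limits at $0$ and $\infty$. Their discontinuities are given by the coefficients of $\ln x$, so Cauchy's theorem yields
\be
\Big\{\tfrac53-F,\ \ 8-2G,\ \ \tfrac43-\tfrac12F_Z,\ \ 8-G_Z,\ \ C\Big\}
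=\int dt\,\{w_1,w_2,w_3,w_4,w_5\}\,\frac{x}{x+t}.
\label{spectral}
\ee

\paragraph{Light states.}
Let $\ell$ and $\ell_R=(u_R,r)$ be the left- and right-handed components of the lepton. They satisfy $\cM_c\ell=m_l\ell_R$ and $\cM_c^\dagger\ell_R=m_l\ell$. To leading order in $m$ these equations give Eq.~(\ref{ell}) and
\be
r=-\sqrt2\,m_lM^{-1}\theta u,\qquad mu=m_lu_R,\qquad m^\dagger u_R=m_l(1+2\epsilon)u .
\label{eigen}
\ee
Every $u$ normalized as in Eq.~(\ref{ell}) arises for some $m$. To see this, complete $u$ to a matrix $U$ with $U^\dagger(1+2\epsilon)U=1$ and take $m={\rm diag}(m_e,m_\mu,m_\tau)\,U^{-1}$.

\paragraph{The $W$ loop.}
The charged current is $\bar\nu\gamma^\mu l_L+\sqrt2\,\bar\Sigma^0\gamma^\mu\Psi$. Let $n_k$ be orthonormal vectors with $\cM_0n_k=m_kn_k^*$. Then $g_L^k=n_k^\dagger\ba$ and $g_R^k=-2m_l\,n_k^T\bb$, as in Ref.~\cite{KN}, where
\be
\ba=(u,-2\theta u,0),\qquad \bb=(0,M^{-1}\theta u,0),\qquad \bc\equiv\cM_0^\dagger\bb=(\epsilon u,\theta u,0).
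\ee
With $X=\cM_0^\dagger\cM_0/M_W^2$, the sum over $k$ is
\be
\mathcal A_W=\ba^\dagger F(X)\ba+2\,\bc^\dagger G(X)\ba .
\ee
We have $|\ba|^2=1+2\epsilon_l$ and $\bc^\dagger\ba=-\epsilon_l$. Define $\Phi=\cM_0^\dagger\cM_0(\cM_0^\dagger\cM_0+Q^2)^{-1}$ and
\be
\cP=\ba^\dagger\Phi\ba,\qquad \rho=\bc^\dagger(1-\Phi)\ba .
\ee
Using Eq.~(\ref{spectral}) and subtracting the SM value $5/3$, we get
\be
\Delta\mathcal A_W=\frac43\epsilon_l+\int dt\,(-w_1\cP_W+w_2\rho_W).
\label{AW}
\ee

\paragraph{The $Z$ and Higgs loops.}
Let $\hat u=(u,0)$ and $\tilde u=((1+2\epsilon)u,0)$. The left-handed $Z$ couplings are the components of $\frac12\hat u-c_W^2\ell$, and the right-handed ones are the components of $(u_R,0)-c_W^2\ell_R$. By Eq.~(\ref{eigen}), $\cM_c^\dagger$ maps the second vector to $m_l(\tilde u-c_W^2\ell)$. With $Y=\cM_c^\dagger\cM_c/M_Z^2$ taken at $m=0$,
\be
\mathcal A_Z=-\frac83s_W^4-\big(\tfrac12\hat u-c_W^2\ell\big)^\dagger F_Z(Y)\big(\tfrac12\hat u-c_W^2\ell\big)
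+\big(\tilde u-c_W^2\ell\big)^\dagger G_Z(Y)\big(\tfrac12\hat u-c_W^2\ell\big).
\ee
Now $Y\ell=0$, $\ell^\dagger\hat u=|u|^2=1-2\epsilon_l$ and $\ell^\dagger\tilde u=\tilde u^\dagger\hat u=1$. Subtracting the SM value therefore leaves
\be
\Delta\mathcal A_Z=\frac83c_W^2\epsilon_l-\frac14\Big[\hat u^\dagger F_Z(Y)\hat u-\frac83\Big]+\frac12\big[\tilde u^\dagger G_Z(Y)\hat u-8\big].
\ee
The Higgs coupling matrix is $\cM_c$ times the projector on the doublets. Hence $y_{kl}=m_k\ell_k^\dagger\hat u$ and $y_{lk}=m_l\hat u^\dagger\ell_k$, where the $\ell_k$ are the left-handed mass eigenvectors, and
\be
\mathcal A_H=\tfrac12\,\hat u^\dagger C(\cM_c^\dagger\cM_c/M_H^2)\,\hat u .
\ee
Both expressions involve only the doublet block of $Q^2(\cM_c^\dagger\cM_c+Q^2)^{-1}$, and block inversion shows that this block is $(1+2E)^{-1}$. We insert Eq.~(\ref{spectral}) and use $(1+2\epsilon)E(1+2E)^{-1}=\epsilon-\delta(1+2E)^{-1}$ to obtain
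\be
\Delta\mathcal A_Z+\mathcal A_H=\Big(\frac83c_W^2-\frac{14}3\Big)\epsilon_l
+\int dt\;u^\dagger\Big[(w_3E_Z+w_4\delta_Z)(1+2E_Z)^{-1}+w_5\frac{E_H}{1+2E_H}\Big]u .
\label{AZH}
\ee

\section*{Appendix B: the neutral sector}

We collect triplets and singlets in $\bD=\binom{D}{D'}$ and $\bM={\rm diag}(M,M')$, and define
\begin{gather}
R=(\bM^2+Q^2)^{-1},\qquad E'=D'^\dagger(M'^2+Q^2)^{-1}D',\qquad \mathcal Z=1+E+E',\nonumber\\
\mu=\frac{\bD^T\bM R\bD}{Q},\qquad p=(1+2E)u,\qquad \omega=\theta^T\frac{QM}{M^2+Q^2}\,\theta u .
\end{gather}
Split $(1-\Phi)\ba=(\chi,\chi_h)$, $\cM_0(1-\Phi)\ba/Q=(\psi,\psi_h)$ and $\ba=(u,a_h)$ into their doublet components and the rest. By the definition of $\Phi$,
\begin{align}
Q\chi+\bD^\dagger\psi_h&=Qu,& Q\chi_h+\bD^*\psi+\bM\psi_h&=Qa_h,\nonumber\\
Q\psi&=\bD^T\chi_h,& Q\psi_h&=\bD\chi+\bM\chi_h .
\end{align}
The two equations on the right give $\chi_h=R(Q^2a_h-Q\bD^*\psi-\bM\bD\chi)$. The two on the left then become
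\be
\mathcal Z\chi-\mu^\dagger\psi=p,\qquad \mu\chi+\mathcal Z^T\psi=-2\omega .
\label{system}
\ee
This $6\times6$ system has a unique solution, since the Hermitian part of its matrix is at least $1$. Substituting $\chi_h$ in the definitions of $\cP$ and $\rho$, we find
\be
|\ba|^2-\cP=4\alpha+p^\dagger\chi+2\omega^\dagger\psi,\qquad
\rho=u^\dagger\delta\chi-2\alpha-\omega^\dagger\psi .
\ee
We multiply Eqs.~(\ref{system}) by $\chi^\dagger$ and $\psi^\dagger$ respectively and add the real parts. The terms with $\mu$ cancel, leaving $\chi^\dagger\mathcal Z\chi+\psi^\dagger\mathcal Z^T\psi=\re(p^\dagger\chi-2\omega^\dagger\psi)$. Since $\cP$ is real, it follows that
\be
\cP=1+2\epsilon_l-4\alpha-2\re p^\dagger\chi+\chi^\dagger\mathcal Z\chi+\psi^\dagger\mathcal Z^T\psi .
\ee
We now complete the square with $\xi=\chi-(1+E)^{-1}p$, and use $(1+2E)^2(1+E)^{-1}=4E+(1+E)^{-1}$. The result is
\be
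\cP=u^\dagger\frac{E}{1+E}u+\sigma,\qquad \rho=-u^\dagger\delta(1+E)^{-1}u+\zeta ,
\label{Prho}
\ee
where
\be
\sigma=\xi^\dagger(1+E)\xi+\chi^\dagger E'\chi+\psi^\dagger\mathcal Z^T\psi,\qquad
\zeta=u^\dagger\delta\,\xi-\omega^\dagger\psi .
\label{sigmazeta}
\ee
Equations (\ref{AW}), (\ref{AZH}) and (\ref{Prho}) together give Eq.~(\ref{master}).

To prove Eq.~(\ref{key}), note first that $\sigma\ge|\xi|^2+|\psi|^2$. Next, with $\kappa=Q^2(M^2+Q^2)^{-1}$,
\be
|\delta u|^2+|\omega|^2\le\eb\,u^\dagger\theta^\dagger\big[\kappa^2+\kappa(1-\kappa)\big]\theta u=\eb\,\alpha .
\ee
The Cauchy--Schwarz inequality then gives $|\zeta|^2\le\eb\alpha\sigma$.

A Dirac triplet is a degenerate pair whose two rows of $D$ differ by a factor $i$. If only Dirac triplets are present, then $E'=\mu=\omega=0$. Hence $\xi=\psi=0$ and $\sigma=\zeta=0$.

\section*{Appendix C: proof of the bounds}

\paragraph{Proof of (I).}
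In Eq.~(\ref{master}) we insert $(1+jE)^{-1}=1-jE(1+jE)^{-1}$ and $u^\dagger Eu=\epsilon_l-\alpha$. This gives the identity
\be
\Delta_l=-\frac83s_W^2\epsilon_l-\Lambda+\int dt\,(-w_1\sigma_W+w_2\zeta_W)+\mathcal R ,
\label{split}
\ee
where
\begin{align}
\Lambda={}&\int dt\,\big[(w_2-w_1)\alpha_W-(w_4-w_3)\alpha_Z+w_5\alpha_H\big],\\
\mathcal R={}&\int dt\;u^\dagger\Big[(w_1E_W+w_2\delta_W)\frac{E_W}{1+E_W}-2(w_3E_Z+w_4\delta_Z)\frac{E_Z}{1+2E_Z}-\frac{2w_5E_H^2}{1+2E_H}\Big]u .\nonumber
\end{align}
Since $0\le E,\delta\le\eb$, we have
\be
0\le u^\dagger\frac{E^2}{1+jE}u\le\eb\,\epsilon_l,\qquad
\Big|u^\dagger\delta\frac{E}{1+jE}u\Big|\le|\delta u|\,|Eu|\le\eb\sqrt{\alpha(\epsilon_l-\alpha)}\le\frac{\eb\,\epsilon_l}2 .
\ee
With the integrals of the weights, these give
\be
-\tfrac{37}3\,\eb\,\epsilon_l\le\re\mathcal R\le10\,\eb\,\epsilon_l .
\label{Rbound}
\ee
Define $J=\int dt\,\alpha_W/(1+t)^2$. Equation~(\ref{key}) and $w_2^2/(4w_1)=12/(1+t)^2$ imply that, for any $\lambda>0$,
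\be
\int dt\,w_2|\zeta_W|\le\lambda\int dt\,w_1\sigma_W+\frac{12\,\eb}{\lambda}J .
\label{AMGM}
\ee

It remains to bound $\Lambda$. The function $\alpha(Q^2)$ increases from $0$ to $\epsilon_l$, so we can integrate by parts. With $r_B=M_B^2/(M_B^2+Q^2)$,
\be
\int dt\,w_i\,\alpha_B=\int W_i(r_B)\,d\alpha,\qquad J=\int r_W\,d\alpha .
\ee
Here the $W_i(r)$ are the integrals of the $w_i$ from $t=1/r-1$ to infinity:
\be
W_1=3r-3r^2+r^3,\quad W_2=12r-6r^2,\quad W_3=\tfrac32r^2-r^3,\quad W_4=6r^2,\quad W_5=\tfrac32r^2-\tfrac13r^3 .
\ee
Thus $\Lambda=\int\mathcal B\,d\alpha$ with
\be
\mathcal B=9r_W-3r_W^2-r_W^3-\tfrac92r_Z^2-r_Z^3+W_5(r_H).
\ee
The function $W_5$ is increasing and $r_H\ge r_Z$. Moreover $r_Z^2\le r_W$, because $M_Z^2\le2M_W^2$. Therefore
\be
\mathcal B\ge5r_W-3r_Z^2-\tfrac43r_Z^3\ge\tfrac23r_W,
\ee
and so $\Lambda\ge\frac23J$. Using Eq.~(\ref{AMGM}) with $\lambda=1$ in Eq.~(\ref{split}), we obtain
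\be
\re\Delta_l\le-\Big(\frac83s_W^2-10\,\eb\Big)\epsilon_l-\Big(\frac23-12\,\eb\Big)J .
\ee
For $\eb\le1/18$ both brackets are non-negative, which proves (I).

\paragraph{Two inequalities for the loop functions.}
Let $\varphi=\frac53-F$ and $\gamma=G-1$. By Eq.~(\ref{spectral}), $0\le\varphi\le1$ and $0\le\gamma\le3$. We claim that, for all $x>0$,
\be
x\gamma^2\le18\,\varphi,\qquad x(\gamma-1)^2\le(x+8)\,\varphi .
\label{scalar}
\ee
The relation $tw_2=4(1+t)w_1$ gives $\gamma=2+2(1-x)\varphi/x$. For $x\ne1$, the first inequality therefore says that $(1-x)\gamma^2-9\gamma+18$ is non-positive when $x<1$ and non-negative when $x>1$. The roots of this quadratic in $\gamma$ are $12/(3\pm w)$, with $w=\sqrt{1+8x}$. Since $0\le\gamma\le3$, it is enough to show that
\be
N(x)\equiv\frac{(1-x)^3}{x^2}\Big(\gamma-\frac{12}{3+w}\Big)
=\frac{3-12x+9x^2}{x^2}-6\ln x-\frac{12(1-x)^3}{x^2(3+w)}\ge0 .
\ee
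We have $N(1)=0$ and
\be
N'(x)=\frac{3(1-x)^2(w-1)^2(w-3)}{4x^3\,w\,(w+3)},
\ee
which has the sign of $x-1$. Hence $N\ge0$. The case $x=1$ follows by continuity.

For the second inequality there are two cases. If $\gamma\ge1$, then $\gamma-1\le\frac23\gamma$, and the first inequality gives $x(\gamma-1)^2\le8\varphi$. If $\gamma\le1$, then $w_1\le w_2/4$ gives $1-\varphi\le\gamma/2$, so that $(1-\gamma)^2\le1-\gamma\le\varphi$.

\paragraph{Proof of (II).}
Let $M_0=10M_W$. The integral in Eq.~(\ref{AW}) equals $-\ba^\dagger\varphi(X)\ba+2\,\bc^\dagger\gamma(X)\ba$, and we call its real part $\mathcal W$. We split
\be
\bb=\boldsymbol\beta+\bd,\qquad \boldsymbol\beta=\big(0,\,M^{-1}\theta(1+\epsilon)^{-1}u,\,0\big).
\ee
With $P=u^\dagger\epsilon(1+\epsilon)^{-1}u$, direct computation gives
\begin{gather}
(\cM_0^\dagger\boldsymbol\beta)^\dagger\ba=-P,\qquad |\cM_0^\dagger\boldsymbol\beta|^2=P,\nonumber\\
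|\boldsymbol\beta|^2\le\frac{u^\dagger\epsilon(1+\epsilon)^{-2}u}{M_0^2},\qquad
|\bd|^2\le\frac{u^\dagger\epsilon^3(1+\epsilon)^{-2}u}{M_0^2}.
\end{gather}
Let $a_k=n_k^\dagger\ba$, $\beta_k=n_k^T\boldsymbol\beta$ and $d_k=n_k^T\bd$, and evaluate $\varphi$ and $\gamma$ at $m_k^2/M_W^2$. Then
\begin{align}
\mathcal W&=-2P+\sum_k\Big\{-\varphi|a_k|^2+2m_k\re\big[\big((\gamma-1)\beta_k+\gamma d_k\big)^*a_k\big]\Big\}\nonumber\\
&\le-2P+\sum_{m_k>0}\frac{m_k^2}{\varphi}\Big[\frac54(\gamma-1)^2|\beta_k|^2+5\gamma^2|d_k|^2\Big]\nonumber\\
&\le-\frac34P+10M_W^2|\boldsymbol\beta|^2+90M_W^2|\bd|^2 .
\label{Wbound}
\end{align}
In the second line we maximized over $a_k$ and used $|z_1+z_2|^2\le\frac54|z_1|^2+5|z_2|^2$. In the third we used Eq.~(\ref{scalar}) and $\sum_km_k^2|\beta_k|^2=P$.

We turn to Eq.~(\ref{AZH}). Matrix inversion reverses order, so $E\le\epsilon$ implies $E(1+2E)^{-1}\le\epsilon(1+2\epsilon)^{-1}$. Also $\delta\le(Q^2/M_0^2)E$, and the Cauchy--Schwarz inequality for the form $\delta$ gives
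\be
|u^\dagger\delta(1+2E)^{-1}u|\le\frac{Q^2}{M_0^2}\Big[u^\dagger Eu\;\,u^\dagger\frac{E}{(1+2E)^2}u\Big]^{1/2}\le\frac{Q^2}{M_0^2}\,\epsilon_l .
\ee
We combine these bounds with Eq.~(\ref{Wbound}) and use $\int dt\,t\,w_4=6$. In terms of the matrix $q=\epsilon(1+\epsilon)^{-1}$, whose eigenvalues lie in $[0,1)$, the result is $\re\Delta_l\le u^\dagger\epsilon\,\Omega(q)\,u$ with
\be
\Omega(q)=-\frac23-\frac83s_W^2+\frac{6}{100\,c_W^2}+\frac53\,\frac{1-q}{1+q}-\frac34(1-q)+\frac{(1-q)^2}{10}+\frac{9q^2}{10}.
\ee
This function is convex on $[0,1]$, and $\Omega(0)\simeq-0.17$ and $\Omega(1)\simeq-0.28$ are both below $-0.16$. This proves (II).

\paragraph{Proof of (III).}
We use the variational formula $\cP=\min_{\mathbf n}\big(|\ba-\mathbf n|^2+|\cM_0\mathbf n|^2/Q^2\big)$. The trial vector $\mathbf n=(u,-\theta u,-\theta'u)$ gives
\be
\cP\le\epsilon_l+|\theta'u|^2+|m_\nu u|^2/Q^2 .
\ee
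On the other hand, $u^\dagger E(1+E)^{-1}u\ge\epsilon_l-\alpha-\eb\epsilon_l$. Since $\int dt\,w_1/t=\frac12$, Eq.~(\ref{Prho}) implies
\be
\int dt\,w_1\sigma_W\le S_l+\eb\,\epsilon_l+\int W_1(r_W)\,d\alpha .
\ee
We insert this in Eq.~(\ref{split}), together with Eq.~(\ref{Rbound}) and Eq.~(\ref{AMGM}) for $\lambda=1/10$. For $\eb\le10^{-2}$ we get
\be
-\re\Delta_l\le0.74\,\epsilon_l+1.1\,S_l+\int\mathcal B'\,d\alpha,\qquad
\mathcal B'=\mathcal B+1.1\,W_1(r_W)+1.2\,r_W .
\ee
Because $r_Z\ge r_W$, we have $\mathcal B'\le13.5\,r_W-10.8\,r_W^2+W_5(r_H)$. As $W_5\le\frac76$, this is at most $5.4$, which gives $c=6.2$.

Moreover $W_5(r_H)\le\frac32(M_H/M_W)^4r_W^2<10.8\,r_W^2$, so $\int\mathcal B'd\alpha\le13.5J$. If all $M_i\ge10M_W$, then
\be
J\le\epsilon_l\int\frac{t\,dt}{(1+t)^2(t+100)}=\frac{100\ln100-99}{99^2}\,\epsilon_l<0.037\,\epsilon_l ,
\ee
which gives $c=1.3$.

\paragraph{A model with positive sign.}
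Take no singlets and two Dirac triplets with
\be
\epsilon=\lambda^2f_1f_1^\dagger+f_2f_2^\dagger ,
\ee
where $f_1$ and $f_2$ are unit vectors that are neither parallel nor orthogonal. Choose $u_0\perp f_1$ with $f_2^\dagger u_0\ne0$, and set $u=\mathcal N(u_0+zf_1/\lambda)$ with $|z|=1$. We let $\lambda\to\infty$ while keeping $D_1=\lambda M_1$ and $M_2$ fixed. The normalization $\mathcal N$ has a finite non-zero limit.

In Eq.~(\ref{master}) write $\delta=\epsilon-E$. Every term is bounded except the one that contains $u^\dagger\epsilon=\mathcal N\lambda z^*f_1^\dagger+\mathcal O(1)$. Hence $\Delta_l=\mathcal N^2\lambda z^*I+o(\lambda)$, with
\be
I=\int dt\,f_1^\dagger\big[w_4(1+2E_Z)^{-1}-w_2(1+E_W)^{-1}\big]u_0,\qquad
E=\frac{D_1^2}{Q^2}f_1f_1^\dagger+\frac{M_2^2}{M_2^2+Q^2}f_2f_2^\dagger .
\ee
As $D_1\to0$ and $M_2\to\infty$, dominated convergence gives $I\to-(f_1^\dagger f_2)(f_2^\dagger u_0)\ne0$. So $I\ne0$ for sufficiently small $D_1$ and large $M_2$. Choosing the phase $z$ such that $z^*I>0$, we obtain $\re\Delta_l\to+\infty$.

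\end{document}
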